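\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ct}{\mathcal C}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Isometric embeddings into free Banach lattices]{Isometric embeddings into free Banach lattices over pre-ordered Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B42; Secondary 46B40, 47B60}
\keywords{Pre-ordered Banach space, free Banach lattice, $p$-convexity, Bellman function}

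\begin{abstract}
Let $j$ be the canonical positive contraction from a pre-ordered Banach space $X$ into the free $p$-convex Banach lattice with convexity constant 1 over it. We compute $\norm{j(x)}$ from the norm and the order of $X$. This gives the best constant in the embedding theorem of de Jeu and Jiang, and a criterion for $j$ to be isometric.

For a Banach lattice $X$, the map $j$ is isometric precisely when all two-dimensional sublattices of $X^*$ are $q$-concave with constant 1, where $1/p+1/q=1$. For $1<p<\infty$, such a lattice need not have $p$-convexity constant 1, which answers a question of de Jeu and Jiang. It is, however, always $p$-convex with constant at most $(2-1/p)^{1/p}$, and this bound is optimal for every $p$.

We also give a formula for $\norm{j(x)}$ for an arbitrary convexity type, and extend the realisation as a function lattice to all convexity types that are defined by lattice seminorms.
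\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent Free Banach lattices were first studied over sets by de Pagter and Wickstead \cite{dPW}, and then over Banach spaces by Avil\'es, Rodr\'{\i}guez, and Tradacete \cite{ART}. Convexity conditions were brought in by Jard\'on-S\'anchez, Laustsen, Taylor, Tradacete, and Troitsky \cite{JLTTT}. In \cite{dJJ}, de Jeu and Jiang constructed the free Banach lattice $\FBL^\ct[(X,X_+)]$ of convexity type $\ct$ over a pre-ordered Banach space $(X,X_+)$, together with a positive contraction $j$ from $X$ into it.

Their embedding theorem \cite[Theorem~5.9]{dJJ} says that $j$ is a bipositive injection with closed range exactly when $X_+$ is a closed normal cone. It comes with a lower bound for $\norm{j(x)}$ that does not depend on $\ct$, and which reads $\norm{j(x)}\geq\norm{x}/2$ for a Banach lattice. They left two questions open; see the text after \cite[Corollary~5.11]{dJJ}, and \cite[Remark~5.15]{dJJ}. When is $j$ isometric? And if $X$ is a Banach lattice and $j$ is isometric, must $X$ be $\ct$-convex? We are not aware of an answer to either in the literature.

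In the present paper, we replace the lower bound by an equality, and settle both questions for $p$-convexity with constant 1. The answer to the second is negative for $1<p<\infty$, already in dimension three. Our main result determines exactly by how much it fails:
\begin{equation}\label{eq:main}
\sup\big\{M^{(p)}(X): X\text{ a Banach lattice with }j\text{ isometric}\big\}=\Big(2-\frac1p\Big)^{1/p}.
\end{equation}
Here $M^{(p)}(X)$ is the $p$-convexity constant. Even the finiteness of this supremum is not evident. What an isometric $j$ gives directly is an upper $p$-estimate with constant 1, and weak $L_p$ satisfies such an estimate without being $p$-convex. We refer to \cite{GLTT1,GLTT2} for recent work on the difference between these two properties.

The contents of the sections are the following.

Section~\ref{sec:prelim} fixes the notation and lists the results that we quote.

In Section~\ref{sec:norm}, we compute $\norm{j(x)}$ in the $p$-convex case, for every pre-ordered Banach space and $1\leq p\leq\infty$. For a Banach lattice, the best lower bound is determined by the two-dimensional sublattices of its dual, and the factor $1/2$ improves to the optimal $2^{1/p-1}$.

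Section~\ref{sec:upper} contains the upper bound in \eqref{eq:main}, and Section~\ref{sec:sharp} shows that finite dimensional lattices approach it. Both proofs rest on the same separately concave function of two variables. The use of such special functions for sharp inequalities goes back to Burkholder \cite{Bu}.

Section~\ref{sec:types} deals with other convexity types. It contains a formula for $\norm{j(x)}$ that holds for all of them. For the types defined by lattice seminorms, we simplify this formula and extend the realisation theorem \cite[Theorem~6.9]{dJJ}.

\section{Preliminaries}\label{sec:prelim}

\noindent We follow the terminology of \cite{dJJ}. Scalars are real. A pre-ordered Banach space is a Banach space $X$ with a wedge $X_+$, which need not be closed. The unit ball of $X$ is $B_X$, and $\chi_A$ is the characteristic function of $A$. The conjugate exponent of $p$ is always $q$, and $p$-sums are read as maxima when $p=\infty$.

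A \emph{convexity type} $\ct$ is a set of implications of the following form: if $a(x_1,\dots,x_n)\leq0$ for all $a$ in a given set, called the antecedent, then
\[
\norm{c_1(x_1,\dots,x_n)}\leq c_2(\norm{x_1},\dots,\norm{x_n}).
\]
The functions $a$ and $c_1$ are continuous and positively homogeneous on $\RR^n$, and $c_2$ is increasing on $\RR^n_+$ with $c_2(0)=0$. A Banach lattice in which these implications hold is \emph{$\ct$-convex}. As in \cite{dJJ}, $\RR$ is assumed to be $\ct$-convex.

By \cite[Proposition~5.6]{dJJ}, there are a $\ct$-convex Banach lattice $\FBL^\ct[(X,X_+)]$ and a positive contraction $j$ from $X$ into it, whose range generates it, with the following property. Every positive contraction $\varphi$ from $X$ into a $\ct$-convex Banach lattice equals $\overline\varphi\circ j$ for a unique contractive vector lattice homomorphism $\overline\varphi$. In particular,
\begin{equation}\label{eq:universal}
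\norm{\varphi(x)}\leq\norm{j(x)}\qquad(x\in X).
\end{equation}
Thus $j$ is isometric if and only if $X$ admits a positive linear isometry into some $\ct$-convex Banach lattice.

The $p$-convexity constant $M^{(p)}(E)$ and the $q$-concavity constant $M_{(q)}(E)$ of a Banach lattice $E$ are the least $M$ such that, respectively,
\[
\Big\lVert\Big(\sum\abs{x_i}^p\Big)^{1/p}\Big\rVert\leq M\Big(\sum\norm{x_i}^p\Big)^{1/p},\qquad
\Big(\sum\norm{x_i}^q\Big)^{1/q}\leq M\Big\lVert\Big(\sum\abs{x_i}^q\Big)^{1/q}\Big\rVert
\]
for all finite families in $E$. We have $M^{(p)}(E)=M_{(q)}(E^*)$ and $M_{(q)}(E)=M^{(p)}(E^*)$; see \cite[Proposition~1.d.4]{LT}.

In Sections~\ref{sec:norm}--\ref{sec:sharp}, the $\ct$-convex lattices are those with $M^{(p)}(E)\leq1$, and $j$ is the map into the corresponding free Banach lattice $\FBL^{(p)}[(X,X_+)]$.

\section{The norm of $j(x)$}\label{sec:norm}

\noindent In this section, $1\leq p\leq\infty$. We start with general pre-ordered Banach spaces, and then specialise to Banach lattices.

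\begin{definition}
For $x$ in a pre-ordered Banach space $(X,X_+)$, let $N_p(x)$ be the infimum of $(\sum_{i=1}^n\norm{x_i}^p)^{1/p}$ over all $n$ and all $x_1,\dots,x_n\in X$ such that
\begin{equation}\label{eq:sandwich}
\sum_{i=1}^n b_ix_i\leq x\leq\sum_{i=1}^n a_ix_i
\end{equation}
for some $a,b\in B_{\ell_q^n}$.
\end{definition}

\begin{theorem}\label{thm:formula}
Let $(X,X_+)$ be a pre-ordered Banach space. Then $\norm{j(x)}=N_p(x)$ for $x\in X$. Consequently, $j$ is isometric if and only if \eqref{eq:sandwich} with $a,b\in B_{\ell_q^n}$ always implies that $\norm{x}\leq(\sum\norm{x_i}^p)^{1/p}$.
\end{theorem}

\begin{proof}
If \eqref{eq:sandwich} holds with $a,b\in B_{\ell_q^n}$, then $\abs{j(x)}\leq(\sum\abs{j(x_i)}^p)^{1/p}$ by H\"older's inequality. Hence $\norm{j(x)}\leq N_p(x)$.

For the converse, we suppose that $\norm{j(x)}<1$ and show that $N_p(x)\leq1$. Define a sublinear functional on $X\times X$ by
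\[
\tau(y,z)=\inf\Big\{\sum\norm{x_i}\,\norm{(a_i,b_i)}_q: y\leq\sum a_ix_i,\ z\leq\sum b_ix_i\Big\}.
\]
The two components of a linear functional dominated by $\tau$ form a positive contraction from $X$ into $\ell_p^2$. The Hahn--Banach theorem and \eqref{eq:universal} therefore give
\begin{equation}\label{eq:tau}
\tau(\alpha x,-\beta x)<1\qquad\text{for }(\alpha,\beta)\in B_{\ell_q^2}.
\end{equation}
If $p=1$, it suffices to take $\alpha=\beta=1$ and normalise the pairs $(a_i,b_i)$.

Let $p>1$. Let $D$ be the set of $(A,B)\in\RR_+^2$ for which \eqref{eq:sandwich} can be achieved with $(\sum\norm{x_i}^p)^{1/p}\leq1$, $\norm{a}_q^q\leq A$, and $\norm{b}_q^q\leq B$. This set is convex. Indeed, given two such systems and weights $\theta_1+\theta_2=1$, we multiply the vectors of the $k$th system by $\theta_k^{1/p}$ and its coefficients by $\theta_k^{1/q}$, and concatenate.

Take $0<\lambda<1$. By \eqref{eq:tau} with $\alpha=\lambda^{1/q}$ and $\beta=(1-\lambda)^{1/q}$, we can achieve \eqref{eq:sandwich} with $\sum s_i<1$, where
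\[
s_i=\norm{x_i}\big(\lambda\abs{a_i}^q+(1-\lambda)\abs{b_i}^q\big)^{1/q}.
\]
We omit the terms with $s_i=0$ and rescale the others so that $\norm{x_i}=s_i^{1/p}$. This yields a point of $D$ with $\lambda A+(1-\lambda)B<1$.

Suppose that $D$ misses $(-\infty,1+\delta)^2$ for some $\delta>0$. By separation, there is a $\lambda_0\in[0,1]$ with $\lambda_0A+(1-\lambda_0)B\geq1+\delta$ on $D$. For $\lambda=(\lambda_0+\delta/4)/(1+\delta/2)\in(0,1)$ we then have $\lambda A+(1-\lambda)B>1$ on $D$, a contradiction. Hence $N_p(x)\leq(1+\delta)^{1/q}$ for all $\delta>0$.
\end{proof}

\begin{remark}
That positive contractions into $\ell_p^2$ determine $\norm{j(x)}$ is also a consequence of \cite[Proposition~6.7]{dJJ} for $p<\infty$. For $p=1$, our criterion reduces to $\pm x\leq y\Rightarrow\norm{x}\leq\norm{y}$. For $p=\infty$, it reduces to $y\leq x\leq z\Rightarrow\norm{x}\leq\max(\norm{y},\norm{z})$. These are classical normality conditions; see \cite{BR}. The special case $a=(1,0)$, $b=(0,1)$ of the criterion was studied by Karn \cite{Ka}.
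\end{remark}

\begin{theorem}\label{thm:lattice}
Let $X$ be a Banach lattice and let $K\geq1$. The following are equivalent:
\begin{enumerate}
\item $\norm{x}\leq K\norm{j(x)}$ for all $x\in X$;
\item $M_{(q)}(F)\leq K$ for every two-dimensional sublattice $F$ of $X^*$.
\end{enumerate}
They always hold for $K=2^{1/q}$, and for $X=\ell_1^2$ they hold for no smaller $K$.
\end{theorem}

\begin{proof}
Part (2) says that
\begin{equation}\label{eq:twodim}
\Big(\sum\norm{a_iu^*+b_iv^*}^q\Big)^{1/q}\leq K\norm{u^*+v^*}
\end{equation}
for all disjoint $u^*,v^*\in X^*_+$ and all $a,b\in B_{\ell_q^n}$.

Assume this. Take $x\in X$, and let $u^*$ and $v^*$ be the positive and negative parts of a norming functional for $x$. If \eqref{eq:sandwich} holds with $a,b\in B_{\ell_q^n}$, then
\[
\norm{x}=u^*(x)-v^*(x)\leq\sum(a_iu^*-b_iv^*)(x_i)\leq K\Big(\sum\norm{x_i}^p\Big)^{1/p}.
\]
Part (1) now follows from Theorem~\ref{thm:formula}.

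Assume (1), and take disjoint $u^*,v^*\in X_+^*$. There is a functional $\psi$ on the free Banach lattice with $\psi\circ j=u^*-v^*$ and $\norm{\psi}\leq K\norm{u^*+v^*}$. Since $j$ is positive, $\psi^+\circ j\geq u^*$ and $\psi^-\circ j\geq v^*$. Hence
\[
\norm{a_iu^*+b_iv^*}\leq\big\lVert\abs{a_i}\psi^++\abs{b_i}\psi^-\big\rVert.
\]
The dual of the free Banach lattice is $q$-concave with constant 1, so \eqref{eq:twodim} follows.

Finally, $\norm{a_iu^*+b_iv^*}\leq\max(\abs{a_i},\abs{b_i})\norm{u^*+v^*}$ gives \eqref{eq:twodim} with $K=2^{1/q}$. The unit vectors of $\ell_\infty^2$ show that this is optimal for $X=\ell_1^2$.
\end{proof}

Thus an isometric $j$ implies that $M^{(p)}(X)\leq1$ when $\dim X\leq2$. In dimension three it does not.

\begin{example}
Let $1<p<\infty$. For $u\in\RR_+^3\setminus\{0\}$, put $s=u_1+u_2+u_3$ and
\[
P(u)=\frac{2(u_1u_2+u_1u_3+u_2u_3)}{s}-\frac{3u_1u_2u_3}{s^2}.
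\]
With $m=u_2+u_3$ and $r=u_2u_3$, we have $P=2m-(2m^2+r)/s+3rm/s^2$. Hence $\partial_1^2P\leq(16r-4m^2)/s^3\leq0$, and by symmetry $P$ is concave in each variable. It is not concave, because it is a strictly decreasing affine function of $r$ when $m$ and $s>3m$ are fixed.

Put $N=s+\varepsilon P$. Where $\sum v_i^q=1$, the Hessian of $v\mapsto N(v_1^q,v_2^q,v_3^q)$ on the open octant has entries
\[
q(q-1)(1+O(\varepsilon))v_i^{q-2}\delta_{ik}+O(\varepsilon)(v_iv_k)^{q-1}.
\]
Since $v_i^{2q-2}\leq v_i^{q-2}$, this $q$-homogeneous function is convex for small $\varepsilon>0$; it is then also increasing. So $N(\abs{v}^q)^{1/q}$ is the norm of a three-dimensional Banach lattice $Y$.

A two-dimensional sublattice of $Y$ is spanned by a unit vector and a vector disjoint from it. By separate concavity and homogeneity of $N$, it is $q$-concave with constant 1. Since $N$ is not concave, $M_{(q)}(Y)>1$. For $X=Y^*$, therefore, $j$ is isometric and $M^{(p)}(X)>1$.
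\end{example}

\section{An isometric embedding forces $p$-convexity}\label{sec:upper}

\noindent In this section and the next, $1<p<\infty$ and
\[
c=\frac{p}{2p-1}.
\]
Define
\[
f(s)=\begin{cases}1+cs/p&\text{for }0\leq s\leq1,\\ s^{1/p}\big(1+c/(ps)\big)&\text{for }s\geq1.\end{cases}
\]
Our choice of $c$ makes the two derivatives at $1$ agree. It also gives $f''(s)=(1-s)s^{-2-1/q}/(pq)$ for $s\geq1$. Hence $f$ is concave and of class $C^2$. The property that matters in the next proof is that $f(s)$ is affine for $s\leq1$, whereas $s^{1/q}f(s)$ is affine for $s\geq1$.

\begin{theorem}\label{thm:upper}
Let $X$ be a Banach lattice for which $j\colon X\to\FBL^{(p)}[(X,X_+)]$ is isometric. Then $X$ is $p$-convex, and $M^{(p)}(X)\leq(2-1/p)^{1/p}$.
\end{theorem}

\begin{proof}
The map $j^{**}$ is a positive isometry from $X^{**}$ into a Banach lattice with $p$-convexity constant 1. Hence all Banach sublattices of $X^{**}$ satisfy the criterion in Theorem~\ref{thm:formula}. As $X^{**}$ is Dedekind complete, Freudenthal's spectral theorem allows us to approximate finitely many of its elements by elements of a finite dimensional sublattice. We may thus suppose that $X=\RR^d$, with the coordinatewise order and some lattice norm.

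Take $x_1,\dots,x_n\in X$ such that $u=(\sum\abs{x_i}^p)^{1/p}$ has norm 1. We must show that $\sum\norm{x_i}^p\geq c$. After restricting to the support of $u$ and rescaling the coordinates, we have $u=(1,\dots,1)$. Fix $i$, put $z=\abs{x_i}^p\in[0,1]^d$, and define, coordinatewise,
\[
Z(r)=f(rz)\qquad(r\geq0).
\]
We claim that $\psi(r)=\norm{Z(r)}^p$ is convex.

Let $r_1,r_2>0$ lie in an interval that contains none of the points $1/z_k$. Put $r=(r_1+r_2)/2$ and $A=\{k:rz_k>1\}$, and for $l=1,2$ put
\[
w_l=2^{-1/p}Z(r_l),\qquad a_l=2^{-1/q},\qquad b_l=\Big(\frac{r_l}{2r}\Big)^{1/q}.
\]
Then $\norm{a}_q=\norm{b}_q=1$. By the two affinity properties of $f$, we have $Z(r)=\sum a_lw_l$ off $A$ and $Z(r)=\sum b_lw_l$ on $A$. As the $w_l$ are positive,
\[
-\sum b_lw_l\leq(1-2\chi_A)Z(r)\leq\sum a_lw_l.
\]
Theorem~\ref{thm:formula} gives $\psi(r)\leq(\psi(r_1)+\psi(r_2))/2$. So $\psi$ is convex between the finitely many points $1/z_k$. At these points, its left derivative is at most its right derivative, because $Z$ is differentiable and $\norm{\cdot}^p$ is convex. This proves the claim.

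Since $\psi(0)=1$ and $\psi(r)/r\to\norm{x_i}^p$ as $r\to\infty$, convexity implies that $\psi(1)\leq1+\norm{x_i}^p$. Let $u^*$ be a positive norming functional for $u$. Then
\[
1+\norm{x_i}^p\geq\psi(1)\geq\Big(1+\frac cp\,u^*(\abs{x_i}^p)\Big)^p\geq1+c\,u^*(\abs{x_i}^p).
\]
Summing over $i$, we find that $\sum\norm{x_i}^p\geq c\,u^*(u)=c$.
\end{proof}

Every $p$-convex Banach lattice can be renormed to have $p$-convexity constant 1; see \cite[Proposition~1.d.8]{LT}. Hence we have the following.

\begin{corollary}
A Banach lattice is $p$-convex if and only if it has an equivalent lattice norm for which $j$ is isometric.
\end{corollary}

\begin{remark}\label{rem:endpoints}
\begin{enumerate}
\item At the endpoints, \eqref{eq:main} holds with value 1. This is trivial for $p=1$. For $p=\infty$, Theorem~\ref{thm:lattice} shows that $j$ is isometric precisely when $X^*$ is an AL-space.
\item An almost isometric $j$ does not suffice in Theorem~\ref{thm:upper}. For $1\leq r<p$, the lattice $\ell_r$ is not $p$-convex, although it satisfies Theorem~\ref{thm:lattice} with $K=2^{1/r-1/p}$.
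\end{enumerate}
\end{remark}

\section{Optimality of the constant}\label{sec:sharp}

\noindent We put $V=c^{1/p}$. By Theorem~\ref{thm:lattice}, we need lattices with $q$-concavity constant close to $1/V$ in which all two-dimensional sublattices are $q$-concave with constant 1. The norm will be defined in Section~\ref{subsec:lattices} so that the latter is automatic. The work lies in estimating the norm of the constant function, which we do with a Bellman function.

We call a function \emph{two-valued} if it takes at most two values.

\subsection{A quadratic form}

For $(b,z)\in\RR_+^2\setminus\{0\}$, set
\[
\Phi(b,z)=(b\vee z)^{1/p}\Big(1+\frac cp\,\frac{b\wedge z}{b\vee z}\Big).
\]
This function is symmetric and equals $b^{1/p}f(z/b)$ for $b>0$. Hence it is $C^2$ and concave in each variable. Define $w\in C^2[0,1]$ by
\[
V+w(t)=\Phi(c(1-t),t).
\]
From $\Phi(b,z)^p\geq b\vee z+c(b\wedge z)$ we see that $(V+w(t))^p\geq c\vee t$. Near $0$, we have $V+w(t)=V(1-t)^{1/p}\big(1+t/(p(1-t))\big)$. Therefore
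\begin{equation}\label{eq:w}
w\geq0,\qquad V+w(t)\geq t^{1/p},\qquad w(0)=w'(0)=0.
\end{equation}

Suppose that $x>0$, $S>0$, and finitely many $z_i\in[0,S]$ are affine functions of a real parameter. Put
\[
G=x^{1/q}S^{1/p},\quad t_i=z_i/S,\quad \xi=x'/x,\quad\sigma=S'/S,\quad\zeta=\xi-\sigma,\quad d_i=t_i'.
\]
Then $G'=(\sigma+\zeta/q)G$, $G''=-\zeta^2G/(pq)$, and $t_i''=-2\sigma d_i$. If $\Psi$ is a constant plus $\sum_iw(t_i)$, it follows that
\begin{equation}\label{eq:second}
\frac{(G\Psi)''}{G}=-\frac{\Psi\zeta^2}{pq}+\sum_i\Big(\frac2q\,w'(t_i)\zeta d_i+w''(t_i)d_i^2\Big).
\end{equation}
For a single index and the constant $V$, the right-hand side is
\[
Q_t(\zeta,d)=-\frac{V+w(t)}{pq}\,\zeta^2+\frac2q\,w'(t)\zeta d+w''(t)d^2.
\]

\begin{lemma}\label{lem:form}
For every $\theta>0$, there is a constant $C$ with the following property. If $0\leq t<1$ and $\zeta,\Delta\in\RR$, and if
\[
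d=t(1-t)\Delta,\qquad\rho=\min\big(\abs{\zeta+t\Delta},\abs{\zeta-(1-t)\Delta}\big),
\]
then $Q_t(\zeta,d)\leq\theta\zeta^2+C\min(d^2,\rho^2)$.
\end{lemma}

\begin{proof}
The coefficients of $Q_t$ are bounded and that of $\zeta^2$ is negative. Hence $Q_t(\zeta,d)\leq\theta\zeta^2+Cd^2$.

Next, the functions
\[
s\mapsto\Phi\big(c(1-t),t(1+s\Delta)\big),\qquad s\mapsto\Phi\big(c(1-t)(1-s\Delta),t\big)
\]
are concave near $0$. By \eqref{eq:second} with $x=1$, their second derivatives at $0$ are $Q_t(\zeta_0,d)$ for $\zeta_0=-t\Delta$ and $\zeta_0=(1-t)\Delta$, respectively. Choose the $\zeta_0$ with $\abs{\zeta-\zeta_0}=\rho$. Then $Q_t(\zeta_0,d)\leq0$ and $\abs{d}\leq\abs{\zeta_0}\leq\abs{\zeta}+\rho$, so that
\[
Q_t(\zeta,d)\leq Q_t(\zeta,d)-Q_t(\zeta_0,d)\leq C'\rho(\abs{\zeta}+\rho)\leq\theta\zeta^2+C\rho^2.\qedhere
\]
\end{proof}

\subsection{A probability space}

Fix $0<\varepsilon<1$. Let $L\geq2$ be an integer, to be chosen large, and put $n=4^L$. From now on, $C$ denotes constants that depend only on $p$ and $\varepsilon$.

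Let $\mu$ be the probability measure on $\Omega=\{0,\dots,L\}^n$ for which the coordinates $\omega_i$ are independent and $\mu(\omega_i=k)=2^{-k}/L$ for $1\leq k\leq L$. Then $\mu(\omega_i=0)\geq1/2$. We write $\EE$ for integration with respect to $\mu$, and set
\[
g_i=2^{\omega_i}\chi_{\{\omega_i\geq1\}},\qquad\mu_i=g_i\mu.
\]
Under the probability measure $\mu_i$, the coordinates are still independent, $\omega_i$ is uniform on $\{1,\dots,L\}$, and the others keep their distribution.

Let $\Pi$ be the set of probability vectors in $\RR^n$, with vertices $e_1,\dots,e_n$. For $y\in\Pi$, we define the following functions on $\Omega$:
\[
z_i=y_ig_i,\quad S=\varepsilon+\sum_iz_i,\quad t_i=\frac{z_i}{S},\quad R_i=S-z_i,\quad M_i=\max_{l\neq i}z_l.
\]

\begin{lemma}\label{lem:concentration}
Let $y\in\Pi$ and $\eta\in\RR^n$. Put $v=(\sum y_i\eta_i^2)^{1/2}$ and $\sigma=\sum t_i\eta_i$. Then $\EE\max_it_i\leq CL^{-1/2}$, and there is a number $\beta$ with $\abs{\beta}\leq Cv$ and $\EE(\sigma-\beta)^2\leq Cv^2/L$.
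\end{lemma}

\begin{proof}
Put $\tilde z_i=z_i\chi_{\{z_i\leq1\}}$ and $D=\{\max_iz_i>1\}$. Summing geometric series gives
\[
\mu(z_i>1)\leq2y_i/L,\qquad\EE\tilde z_i^{\,2}\leq2y_i/L,\qquad\mu(D)\leq2/L.
\]
The first assertion follows, since $\max_it_i\leq\chi_D+\varepsilon^{-1}(\sum\tilde z_i^{\,2})^{1/2}$.

Choose $\beta$ such that $U=\sum(\eta_i-\beta)\tilde z_i-\varepsilon\beta$ has mean zero. Then $\abs{\beta}\leq v/\varepsilon$, and independence yields
\[
\EE U^2\leq\frac2L\sum y_i(\eta_i-\beta)^2\leq\frac{Cv^2}{L}.
\]
Off $D$, we have $\abs{\sigma-\beta}=\abs{U}/S\leq\abs{U}/\varepsilon$. On $D$, we use that $(\sigma-\beta)^2\leq2\sum t_i\eta_i^2+2\beta^2$, together with
\[
\EE\,t_i\chi_D\leq\mu(z_i>1)+\varepsilon^{-1}(\EE z_i)\,\mu(M_i>1)\leq Cy_i/L.\qedhere
\]
\end{proof}

\subsection{The Bellman function}

\begin{proposition}\label{prop:bellman}
If $L$ is large enough, then there is a function $B$ on $(0,\infty)^\Omega\times\Pi$ such that:
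\begin{enumerate}
\item $B(x,e_i)\geq\EE\,x^{1/q}g_i^{1/p}$ for all $x$ and $i$;
\item $B(1,y)\leq V+10\varepsilon$ for all $y$;
\item $B$ is concave on the segment from $(x^0,y^0)$ to $(x^1,y^1)$ whenever $x^1/x^0$ is two-valued.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\gamma=\varepsilon^p/4$. For $A\subseteq\Omega$, let $J_i(A)$ be the set of $k\in\{1,\dots,L\}$ such that
\[
\mu_i(A\cap\{\omega_i\leq k\})\geq2\gamma\quad\text{and}\quad\mu_i(A\cap\{\omega_i\geq k\})\geq2\gamma.
\]
This set increases with $A$. The $k$ that violate the first condition form an initial segment, and those that violate the second form a final segment. Hence
\begin{equation}\label{eq:inactive}
\mu_i\big(A\cap\{\omega_i\notin J_i(A)\}\big)\leq4\gamma=\varepsilon^p.
\end{equation}
With $G=x^{1/q}S^{1/p}$ and $H(y)=-\sum y_i\log y_i$, we define
\begin{align*}
\Psi_A&=V+\varepsilon+\sum_{i:\,\omega_i\in J_i(A)}w(t_i),\\
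B_A(x,y)&=\EE\,\chi_A\big(G\Psi_A+\varepsilon(x+S)\big)+\EE\,\chi_{\Omega\setminus A}\,G,\\
B(x,y)&=\min_{A\subseteq\Omega}B_A(x,y)+\varepsilon(1+\EE x)+\frac{\varepsilon}{L}H(y).
\end{align*}

\emph{Step 1: parts (1) and (2).} Let $y=e_i$, and take any $A$. By \eqref{eq:w}, the integrand of $B_A$ is at least $Gt_i^{1/p}=x^{1/q}g_i^{1/p}$ outside the set in \eqref{eq:inactive}, and it is non-negative on that set. By H\"older's inequality, the integral of $x^{1/q}g_i^{1/p}$ over that set is at most $\varepsilon(\EE x)^{1/q}\leq\varepsilon(1+\EE x)$. This proves (1).

For (2), take $A=\Omega$. We have $\EE S=1+\varepsilon$, and $\sum w(t_i)\leq C\sum t_i^2\leq C\max_it_i$ by \eqref{eq:w}. H\"older's inequality and Lemma~\ref{lem:concentration} give
\[
B_\Omega(1,y)\leq(1+\varepsilon)(V+\varepsilon)+CL^{-1/(2q)}+3\varepsilon.
\]
Since $H\leq L\log4$, part (2) holds for large $L$.

\emph{Step 2: reduction of part (3).} Parametrise the segment by $s\in[0,1]$, and fix an interior point $(x,y)$. There, $\xi=x'/x$ is two-valued. Put $\eta_i=y_i'/y_i$. If $y_i=0$, then $y_i$ vanishes on the whole segment; we put $\eta_i=0$ and disregard this index. With $v$ as in Lemma~\ref{lem:concentration}, we have $H''=-v^2$. Fix a set $A$ for which the minimum is attained at $(x,y)$. We shall prove that, at this point and for large $L$,
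\begin{equation}\label{eq:goal}
B_A''\leq CL^{-5/4}v^2.
\end{equation}
This suffices once $CL^{-1/4}\leq\varepsilon$. Indeed, at each interior point, the continuous function $B$ is then touched from above by a $C^2$ function with non-positive second derivative at that point. If $B$ were not concave, then $B-\theta s^2$ minus a suitable affine function would have an interior local minimum for some $\theta>0$, and this is incompatible with such touching.

If $G<\varepsilon(x+S)$ at a point of $A$, then removing that point from $A$ would decrease $B_A$, because $w\geq0$ and the $J_i(A)$ can only shrink. Hence $G\geq\varepsilon(x+S)$ on $A$. In particular $x\leq\varepsilon^{-p}S$ there, and
\begin{equation}\label{eq:comparable}
\varepsilon S\leq G\leq\varepsilon^{1-p}S\quad\text{on }A.
\end{equation}

\emph{Step 3: the second derivative.} We use the notation of \eqref{eq:second}, noting that $\sigma=\sum t_i\eta_i$. Put
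\[
\beta_i=\frac1{R_i}\sum_{l\neq i}z_l\eta_l,\qquad\Delta_i=\eta_i-\beta_i,\qquad\rho_i=\min(\abs{\xi-\beta_i},\abs{\xi-\eta_i}).
\]
Since $\sigma=\beta_i+t_i\Delta_i$, we have
\begin{equation}\label{eq:relations}
d_i=t_i(1-t_i)\Delta_i,\qquad\xi-\beta_i=\zeta+t_i\Delta_i,\qquad\xi-\eta_i=\zeta-(1-t_i)\Delta_i.
\end{equation}
Fix $\omega\in A$. Among the indices with $\omega_i\in J_i(A)$, if there are any, choose one with maximal $t_i$, and apply Lemma~\ref{lem:form} to it. The other such indices satisfy $z_i\leq M_i$. As $w\geq0$, $\abs{w'(t)}\leq Ct$, and $\sum t_i^2\leq1$, they contribute at most $C\abs{\zeta}(\sum d_i^2)^{1/2}+C\sum d_i^2$ to \eqref{eq:second}, where the sums run over these other indices. The summand $\varepsilon$ of $\Psi_A$ absorbs small multiples of $\zeta^2$, and we obtain
\[
\frac{(G\Psi_A)''}{G}\leq-\frac{\varepsilon\zeta^2}{2pq}+C\sum_{i:\,z_i\leq M_i}d_i^2+C\sum_{i:\,\omega_i\in J_i(A)}\min(d_i^2,\rho_i^2).
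\]
Since $G$ is concave and $x+S$ is affine, \eqref{eq:comparable} now gives
\begin{equation}\label{eq:split}
B_A''\leq-\frac{\varepsilon^2}{2pq}\Lambda+C(T_1+T_2),
\end{equation}
where $\Lambda=\EE\,\chi_AS\zeta^2$ and
\[
T_1=\sum_i\EE\,Sd_i^2\chi_{\{z_i\leq M_i\}},\qquad T_2=\sum_i\EE\,S\min(d_i^2,\rho_i^2)\chi_{\{\omega_i\in J_i(A)\}}.
\]

\emph{Step 4: the estimate for $T_1$.} The functions $R_i$, $M_i$, $\beta_i$, and $\Delta_i$ do not depend on $\omega_i$. On $\{\omega_i=0\}$, which has measure at least $1/2$, we have $\beta_i=\sigma$ and $M_i/R_i=\max_lt_l$. With $\beta$ from Lemma~\ref{lem:concentration}, it follows that
\begin{equation}\label{eq:betai}
\EE(\beta_i-\beta)^2\leq Cv^2/L,\qquad\EE(M_i/R_i)\leq CL^{-1/2}.
\end{equation}
As $\Delta_i^2\leq2(\eta_i-\beta)^2+2(\beta_i-\beta)^2$, we conclude that
\begin{equation}\label{eq:weights}
\sum_iy_i\,\EE\,\Delta_i^2\theta_i\leq C(\delta+1/L)v^2
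\end{equation}
for all functions $0\leq\theta_i\leq1$ with $\EE\theta_i\leq\delta$. Furthermore, for every function $h$ on $\Omega$,
\begin{equation}\label{eq:levels}
\EE\,St_ih=y_i\int h\,d\mu_i=\frac{y_i}{L}\,\EE\sum_{k=1}^Lh|_{\omega_i=k}.
\end{equation}
In such sums over $k$, the other coordinates are fixed and $t_i=2^ky_i/(2^ky_i+R_i)$. Comparison with geometric series shows that
\begin{equation}\label{eq:geometric}
\sum_{k}\big(t_i(1-t_i)\big)^{1/2}\leq C,\qquad\sum_{k:\,2^ky_i\leq M_i}t_i\leq\frac{2M_i}{R_i}.
\end{equation}
Combining \eqref{eq:betai}--\eqref{eq:geometric}, we find that
\[
T_1\leq\frac2L\sum_iy_i\,\EE\Big(\Delta_i^2\frac{M_i}{R_i}\Big)\leq CL^{-3/2}v^2.
\]

\emph{Step 5: the estimate for $T_2$.} Call $k\in\{1,\dots,L\}$ \emph{low} for $i$ if $2^ky_i<1/L$, \emph{high} if $2^ky_i>L$, and \emph{intermediate} otherwise. For large $L$, at most $2\log_2L+1\leq\gamma L$ values of $k$ are intermediate. Put
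\[
\theta_i=\min\big(1,(R_i+1/\varepsilon)/L\big),
\]
so that $\EE\theta_i\leq C/L$. We have $t_i\leq\theta_i$ when $\omega_i$ is low, and $1-t_i\leq\theta_i$ when $\omega_i$ is high. The sum of $t_i(1-t_i)$ over the low and the high $k$ is at most $2(R_i+1/\varepsilon)/L$, and also at most $C$ by \eqref{eq:geometric}. Hence it is at most $C\theta_i$.

Let $I$ be the set of $i$ for which $J_i(A)$ contains an intermediate value. By \eqref{eq:levels} and \eqref{eq:weights}, the indices outside $I$ contribute at most
\[
\frac CL\sum_iy_i\,\EE\,\Delta_i^2\theta_i\leq CL^{-2}v^2
\]
to $T_2$.

Let $i\in I$. By the definition of $J_i(A)$, both $A\cap\{\omega_i\text{ high}\}$ and $A\cap\{\omega_i\text{ low}\}$ have $\mu_i$-measure at least $\gamma$. By \eqref{eq:relations}, we have on these sets, respectively,
\[
\abs{\xi-\eta_i}\leq\abs{\zeta}+\theta_i\abs{\Delta_i},\qquad\abs{\xi-\beta}\leq\abs{\zeta}+\theta_i\abs{\Delta_i}+\abs{\beta_i-\beta}.
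\]
Consider the function
\[
r_i=\operatorname{dist}(\eta_i,\xi(\Omega))+\operatorname{dist}(\beta,\xi(\Omega))+\abs{\beta_i-\beta},
\]
which does not depend on $\omega_i$. Squaring the two inequalities and integrating over the two sets, we obtain
\[
\EE r_i^2\leq C\Big(\int_A\zeta^2\,d\mu_i+\EE\,\Delta_i^2\theta_i+\EE(\beta_i-\beta)^2\Big).
\]
Since $\sum y_i\mu_i\leq S\mu$, it follows from \eqref{eq:betai} and \eqref{eq:weights} that
\begin{equation}\label{eq:r}
\sum_{i\in I}y_i\,\EE r_i^2\leq C(\Lambda+v^2/L).
\end{equation}

We now use, for the only time, that $\xi$ is two-valued. Choose values of $\xi$ nearest to $\eta_i$ and to $\beta$. If these coincide, then $\abs{d_i}\leq\abs{\Delta_i}\leq r_i$. If they differ, then they are all the values of $\xi$, so that $\rho_i\leq r_i$ everywhere. In both cases,
\[
\min(d_i^2,\rho_i^2)\leq\abs{d_i}^{3/2}r_i^{1/2}.
\]
By \eqref{eq:levels} and \eqref{eq:geometric}, the indices in $I$ therefore contribute at most
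\[
\frac CL\sum_{i\in I}y_i\,\EE\abs{\Delta_i}^{3/2}r_i^{1/2}\leq\frac CL\Big(\sum_iy_i\,\EE\Delta_i^2\Big)^{3/4}\Big(\sum_{i\in I}y_i\,\EE r_i^2\Big)^{1/4}
\]
to $T_2$. Using \eqref{eq:weights} with $\delta=1$, and \eqref{eq:r}, we arrive at
\[
T_2\leq CL^{-1}v^{3/2}\Lambda^{1/4}+CL^{-5/4}v^2.
\]

We insert the estimates for $T_1$ and $T_2$ into \eqref{eq:split}. By Young's inequality,
\[
CL^{-1}v^{3/2}\Lambda^{1/4}\leq\frac{\varepsilon^2}{2pq}\Lambda+C'L^{-4/3}v^2,
\]
and \eqref{eq:goal} follows.
\end{proof}

\subsection{The lattices}\label{subsec:lattices}

We can now complete the proof of \eqref{eq:main}.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$ and $M<(2-1/p)^{1/p}$. There is a finite dimensional Banach lattice $X$ such that $j\colon X\to\FBL^{(p)}[(X,X_+)]$ is isometric and $M^{(p)}(X)>M$.
\end{theorem}

\begin{proof}
Choose $\varepsilon$ with $1/(V+11\varepsilon)>M$, and take $L$ large. Call a finite family $(m_l)$ of functions on $\Omega$ \emph{admissible} if it arises from the family $(1)$ by finitely many splittings. A splitting replaces one member $m$ by $hm$ and $(1-h)m$, where $h\colon\Omega\to(0,1)$ is two-valued. Define
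\[
\norm{u}=\sup\Big(\sum_l\big(\EE\,\abs{u}\,m_l^{1/q}g_{i_l}^{1/p}\big)^q\Big)^{1/q},
\]
where the supremum is over all admissible $(m_l)$ and all choices of indices $i_l$. Since $\sum m_l=1$ and $\EE g_i=1$, we have $\norm{u}\leq\norm{u}_{L_q(\mu)}$. The value of $u$ at $(0,\dots,0)$ plays no role, and we obtain a Banach lattice $Y$ of functions on the remaining points.

Let $h\colon\Omega\to(0,1)$ be two-valued. If $(m_l)$ and $(m'_k)$ are admissible, then the $hm_l$ and the $(1-h)m_k'$ together form an admissible family. Hence
\[
\norm{h^{1/q}u}^q+\norm{(1-h)^{1/q}u}^q\leq\norm{u}^q,
\]
and by continuity $h$ may also take the values $0$ and $1$ here. If $u_1$ and $u_2$ lie in a two-dimensional sublattice, then so does $u=(\abs{u_1}^q+\abs{u_2}^q)^{1/q}$, and $\abs{u_1}^q=hu^q$ for a two-valued $h$. Thus $\norm{u_1}^q+\norm{u_2}^q\leq\norm{u}^q$. By induction, the sublattice is $q$-concave with constant 1. Theorem~\ref{thm:lattice} shows that $j$ is isometric for $X=Y^*$.

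Next, let $(m_l)$ be admissible, let $y^l\in\Pi$, and let $\lambda_l>0$ have sum 1. Then
\[
\sum_l\lambda_lB(m_l/\lambda_l,y^l)\leq B\Big(1,\sum_l\lambda_ly^l\Big).
\]
This follows by undoing the splittings one at a time: the two members produced by a splitting have a two-valued quotient, so that part (3) of Proposition~\ref{prop:bellman} applies. For $y^l=e_{i_l}$, parts (1) and (2) now give
\[
\sum_l\lambda_l^{1/p}\,\EE\,m_l^{1/q}g_{i_l}^{1/p}\leq V+10\varepsilon.
\]
Taking the supremum over the $\lambda_l$, we see that $\norm{1}\leq V+10\varepsilon$.

Finally, put $g=\frac1n\sum g_i$. Then $\EE(g-1)^2\leq\EE g_1^2/n\leq2^{1-L}$. Since $\abs{g^{1/q}-1}^q\leq\abs{g-1}$, we have $\norm{g^{1/q}}\leq V+11\varepsilon$ for large $L$. On the other hand, $\norm{g_i^{1/q}}\geq\EE g_i=1$ for all $i$. Testing $q$-concavity on the functions $g_i^{1/q}$ yields
\[
M^{(p)}(X)=M_{(q)}(Y)\geq\frac1{V+11\varepsilon}>M.\qedhere
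\]
\end{proof}

\section{Other convexity types}\label{sec:types}

\noindent We return to a general convexity type $\ct$, and let $j$ be the map into $\FBL^\ct[(X,X_+)]$. We write $(j_0,E_0)$ for the free $\ct$-convex Banach lattice over $(X,\{0\})$, which does not depend on the order of $X$.

\subsection{Arbitrary types}

The following shows that the two extra hypotheses in \cite[Lemma~3.10]{dJJ} can be omitted. We use that finite dimensional Banach lattices are projective \cite[Section~11]{dPW}: for every $\delta>0$, a finite dimensional sublattice of a quotient $E/I$ can be lifted to $E$ by a vector lattice homomorphism of norm at most $1+\delta$.

\begin{lemma}\label{lem:quotient}
The quotient of a $\ct$-convex Banach lattice $E$ by a closed order ideal $I$ is $\ct$-convex.
\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_n)\neq0$ be a tuple in $E/I$ that satisfies the antecedent of an implication in $\ct$, with associated functions $c_1$ and $c_2$. Identify the ideal generated by $e=\sum\abs{x_i}$ with a space $C(K)$ in which $e=1$. A positive norming functional for $\abs{c_1(x)}$ restricts to a regular measure $\nu$ on $K$.

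Let $\delta>0$. By regularity, there are finitely many disjoint $h_l\in C(K)$ and points $s_l\in K$ such that $0\leq h_l\leq1$, $\int(1-\sum h_l)\,d\nu\leq\delta$, and $\abs{x_i(s)-x_i(s_l)}\leq\delta$ for all $i$ whenever $h_l(s)>0$. Put $x_i^\delta=\sum_lx_i(s_l)h_l$. This tuple satisfies the antecedent, $\abs{x_i^\delta}\leq\abs{x_i}+\delta e$, and $x_i^\delta=0$ if $x_i=0$. As $x_i^\delta\to x_i$ boundedly in $\nu$-measure, $\liminf_{\delta\to0}\norm{c_1(x^\delta)}\geq\norm{c_1(x)}$.

Lift the span of the $h_l$ by a vector lattice homomorphism $\psi$ with $\norm{\psi}\leq1+\delta$. Fix $0<\theta<1$. For small $\delta$, the elements $\theta\psi(x_i^\delta)$ have norms at most $\norm{x_i}$, and they satisfy the antecedent. Hence $\theta\norm{c_1(x^\delta)}\leq c_2(\norm{x_1},\dots,\norm{x_n})$. We let $\delta\to0$ and then $\theta\to1$.
\end{proof}

\begin{theorem}
For every convexity type $\ct$, every pre-ordered Banach space $(X,X_+)$, and every $x\in X$,
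\[
\norm{j(x)}=\inf\Big\{\Big\lVert\Big(\abs{j_0(x)}-\sum_{k=1}^mj_0(u_k)^-\Big)^+\Big\rVert: m\geq1,\ u_1,\dots,u_m\in X_+\Big\}.
\]
\end{theorem}

\begin{proof}
Let $I$ be the closed order ideal of $E_0$ generated by the $j_0(u)^-$ for $u\in X_+$. A contraction from $X$ into a $\ct$-convex Banach lattice is positive exactly when its extension to $E_0$ vanishes on $I$. By Lemma~\ref{lem:quotient}, $E_0/I$ is therefore the free $\ct$-convex Banach lattice over $(X,X_+)$. The infimum is the distance from $j_0(x)$ to $I$.
\end{proof}

\subsection{Sublinear types}

We call $\ct$ \emph{sublinear} if all its antecedents are empty and every $c_1$ is a lattice seminorm on $\RR^n$. This covers $p$-convexity and $(p,r)$-convexity with any constant $M$. It also covers upper $p$-estimates with constant $M$, since these are equivalent to $\norm{\bigvee\abs{x_i}}\leq M(\sum\norm{x_i}^p)^{1/p}$ by \cite[Proposition~1.f.6]{LT}.

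\begin{lemma}\label{lem:jensen}
Let $\ct$ be sublinear, let $E$ be $\ct$-convex, and let $\psi_1,\dots,\psi_N\in E_+^*$ be non-zero with $\norm{\sum\psi_r}\leq1$. Put $\psi=(\psi_1,\dots,\psi_N)\colon E\to\RR^N$. Then
\[
\norm{a}=\inf\{\norm{e}:e\in E_+,\ \abs{a}\leq\psi(e)\}
\]
is a $\ct$-convex lattice norm on $\RR^N$. It dominates the $\ell_1$-norm and makes $\psi$ a positive contraction.
\end{lemma}

\begin{proof}
Only the $\ct$-convexity needs an argument. Take $a^1,\dots,a^n\in\RR^N$ and $0<\theta<1$. Choose $e_i\in E_+$ with $\theta\abs{a^i}\leq\psi(e_i)$ and $\norm{e_i}\leq\norm{a^i}$. Since $c_1$ is a lattice seminorm, and in particular a supremum of linear functions,
\[
\theta c_1(a^1,\dots,a^n)\leq c_1(\psi(e_1),\dots,\psi(e_n))\leq\psi(c_1(e_1,\dots,e_n)).
\]
We take norms, use that $E$ is $\ct$-convex, and let $\theta\to1$.
\end{proof}

The partition in the next proof is adapted from \cite{ART,JLTTT}. For upper $p$-estimates and $X_+=\{0\}$, a realisation as a function lattice with an equivalent norm was obtained in \cite{GLTT1}.

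\begin{theorem}
Let $\ct$ be sublinear, and let $(X,X_+)$ be a pre-ordered Banach space. Then:
\begin{enumerate}
\item $\norm{j(x)}=\inf\{\norm{j_0(y)^-\vee j_0(z)^+}:y\leq x\leq z\}$ for $x\in X$;
\item $\norm{\mathfrak f}=\sup_\varphi\norm{\overline\varphi(\mathfrak f)}$ for $\mathfrak f\in\FBL^\ct[(X,X_+)]$, where $\varphi$ ranges over the positive contractions from $X$ into finite dimensional $\ct$-convex Banach lattices;
\item $\FBL^\ct[(X,X_+)]$ is a lattice of weak$^*$-continuous functions on $(B_{X^*})_+$, in which $j(x)$ is evaluation at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
When applying Lemma~\ref{lem:jensen}, we omit functionals that are zero.

(1) If $y\leq x\leq z$, then $\abs{j(x)}\leq j(y)^-\vee j(z)^+$. As $j$ extends to a contractive vector lattice homomorphism on $E_0$, this gives one inequality. For the other, consider the sublinear functionals $\Gamma(g,h)=\norm{g^+\vee h^+}$ on $E_0^2$ and
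\[
\Gamma_+(x_1,x_2)=\inf\{\Gamma(j_0(z_1),j_0(z_2)):z_1\geq x_1,\ z_2\geq x_2\}
\]
on $X^2$. The infimum in (1) is $\Gamma_+(x,-x)$. Choose a linear functional below $\Gamma_+$ that agrees with it at $(x,-x)$, and extend it along $j_0$ to a functional $(\psi_1,\psi_2)\leq\Gamma$ on $E_0^2$. The $\psi_r$ and the $\psi_r\circ j_0$ are positive, and $\norm{\psi_1+\psi_2}\leq1$. Lemma~\ref{lem:jensen} and \eqref{eq:universal} give
\[
\norm{j(x)}\geq\abs{\psi_1(j_0(x))}+\abs{\psi_2(j_0(x))}\geq\Gamma_+(x,-x).
\]

(2) By density, we may suppose that $\mathfrak f=\bigvee_k\bigwedge_lj(x_{kl})$. By \cite[Proposition~3.1]{dJJ}, there is a contractive vector lattice homomorphism $\pi$ into a space $L_1(\nu)$ with $\norm{\pi(\mathfrak f)}=\norm{\mathfrak f}$. Partition the measure space into finitely many sets $D_r$, on each of which the mutual order of all the functions $\pi(j(x_{kl}))$ and the sign of $\pi(\mathfrak f)$ are constant. Put $\psi_r=\int_{D_r}\pi(\,\cdot\,)\,d\nu$. Integration over $D_r$ preserves this mutual order, so that $\psi_r(\mathfrak f)=\bigvee_k\bigwedge_l\psi_r(j(x_{kl}))$. With the norm from Lemma~\ref{lem:jensen}, the positive contraction $\varphi=\psi\circ j$ therefore satisfies
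\[
\norm{\overline\varphi(\mathfrak f)}=\norm{\psi(\mathfrak f)}\geq\sum_r\abs{\psi_r(\mathfrak f)}=\norm{\mathfrak f}.
\]

(3) By \cite[Proposition~5.16]{dJJ}, this holds as soon as the $\overline\varphi$ in (2) separate the points.
\end{proof}

We conclude with the second question of de Jeu and Jiang for upper $p$-estimates, and for constants larger than 1.

\begin{proposition}
Let $1<p<\infty$.
\begin{enumerate}
\item If $\ct$ describes the upper $p$-estimate with constant $1$, then a Banach lattice is $\ct$-convex if and only if $j$ is isometric.
\item If $\ct$ describes $p$-convexity or the upper $p$-estimate with a constant $M>1$, then $j$ is isometric for some Banach lattice that satisfies no upper $p$-estimate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One implication follows from \eqref{eq:universal}. If $j$ is isometric and $x,y\geq0$ are disjoint, then $\abs{j(x-y)}\leq j(x)\vee j(y)$. Hence $\norm{x+y}^p=\norm{j(x-y)}^p\leq\norm{x}^p+\norm{y}^p$, and induction completes the argument.

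(2) Take $1<r<p$ with $2^{1/r-1/p}\leq M$, so that $\ell_r^2$ is $\ct$-convex. For $x\in\ell_r$, the norming functionals of $x^+$ and $x^-$, taken to be zero for a zero vector, form a positive contraction into $\ell_r^2$ that preserves the norm of $x$. Hence $j$ is isometric on $\ell_r$, which has no upper $p$-estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} A.~Avil\'es, J.~Rodr\'{\i}guez, and P.~Tradacete, \emph{The free Banach lattice generated by a Banach space}, J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{BR} C.J.K.~Batty and D.W.~Robinson, \emph{Positive one-parameter semigroups on ordered Banach spaces}, Acta Appl. Math. \textbf{2} (1984), 221--296.

\bibitem{Bu} D.L.~Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{GLTT1} E.~Garc\'{\i}a-S\'anchez, D.H.~Leung, M.A.~Taylor, and P.~Tradacete, \emph{Banach lattices with upper $p$-estimates: free and injective objects}, arXiv:2402.19152.

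\bibitem{GLTT2} E.~Garc\'{\i}a-S\'anchez, D.H.~Leung, M.A.~Taylor, and P.~Tradacete, \emph{Banach lattices with upper $p$-estimates: renorming and factorization}, arXiv:2601.11056.

\bibitem{JLTTT} H.~Jard\'on-S\'anchez, N.J.~Laustsen, M.A.~Taylor, P.~Tradacete, and V.G.~Troitsky, \emph{Free Banach lattices under convexity conditions}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. \textbf{116} (2022); arXiv:2101.03510.

\bibitem{dJJ} M.~de Jeu and X.~Jiang, \emph{Free Banach lattices over pre-ordered Banach spaces}, arXiv:2408.06630.

\bibitem{Ka} A.K.~Karn, \emph{A $p$-theory of ordered normed spaces}, Positivity \textbf{14} (2010), 441--458.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II. Function spaces}, Springer, Berlin, 1979.

\bibitem{dPW} B.~de Pagter and A.W.~Wickstead, \emph{Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

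\end{thebibliography}

\end{document}
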